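\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathscr{A}}
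\newcommand{\sF}{\mathscr{F}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\Zip}{\cG\text{-}\mathrm{Zip}^{\mu,\phi}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Zips on splitting models]{Zips on splitting models of Shimura varieties via symplectic reduction and CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shen and Zheng that the special fiber of a smooth Pappas--Rapoport splitting model maps smoothly and surjectively to a stack of zips. Smoothness comes from Witt's extension theorem, and surjectivity from a CM point in each Ekedahl--Oort stratum. The zips are taken with respect to the partial Frobenius which occurs in the construction of Shen and Zheng. An example shows that, contrary to their formulation, it cannot be replaced by the usual Frobenius.
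\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the Ekedahl--Oort (EO) stratification of PEL-type Shimura varieties at a prime $p>2$ which may ramify in the PEL datum. We reprove the main theorem of Shen--Zheng \cite[Theorems 1.1 and 3.13]{SZ} for the same PEL data, and we make a necessary correction to its statement.

At an unramified prime, the de Rham cohomology of the universal abelian scheme is an $F$-zip with additional structure \cite{MW,PWZ15}. The resulting map from the special fiber to the stack of zips is surjective by Viehmann--Wedhorn \cite{VW} and smooth by Zhang \cite{Zha}. At a ramified prime the moduli space $\sA^\naive$ of \cite{RZ} is usually singular. Pappas and Rapoport \cite{PR} replaced it by the splitting model $\sA^\spl$, which also records a filtration $\sF^\bullet$ of the Hodge bundle. Bijakowski and Hernandez \cite{BH} showed that this model is smooth when the level is maximal and there is no ramified unitary factor. For Hilbert modular varieties, Reduzzi and Xiao \cite{RX} stratified its special fiber $\sA_0^\spl$ by partial Hasse invariants, and Shen and Zheng extended this stratification to the setting of \cite{BH}. For recent work on these models by means of local shtukas, see \cite{vdH}.

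Let $\cG$ be the reductive group denoted $\cG^\spl_{0,\kappa}$ in \cite{SZ}, and let $\mu$ be its Hodge cocharacter. Up to similitudes, a $p$-adic place of ramification index $e$ contributes $e$ copies of one group to $\cG$. On these copies we have the \emph{partial Frobenius}
\[\phi(g_1,\dots,g_e)=(g_e^{(p)},g_1,\dots,g_{e-1}).\]
It defines a stack of zips $\Zip$; see subsection \ref{ss:zips}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
\leavevmode
\begin{enumerate}
\item The scheme $\sA_0^\spl$ carries a natural $\cG$-zip of type $\mu$ with respect to $\phi$.
\item Its classifying morphism $\zeta:\sA^\spl_0\to\Zip$ is smooth and surjective. Moreover, every fiber of $\zeta$ contains the reduction of a CM point.
\end{enumerate}
\end{theorem}

The smoothness, dimensions and closure relations of the EO strata follow at once.

The role of $\phi$ needs a comment. The zip in Theorem \ref{thm:intro} is the one constructed in \cite[Proposition 3.8]{SZ}. After that proposition it is converted into a zip for the usual Frobenius of $\cG_0^\spl$, and the theorem is stated there in those terms. If all ramification indices are $1$, there is no difference. In general the conversion is not valid, and \emph{the statement with the usual Frobenius is false}. For a ramified Hilbert modular surface, the filtered bundle in question underlies no $F$-zip, and no smooth morphism to the usual zip stack has the Reduzzi--Xiao strata as its fibers (Proposition \ref{prop:example}). We do not revisit the applications of the theorem given in \cite{SZ}.

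\medskip

Here is an outline of the proof.

\emph{Construction.} Let $\pi$ be a uniformizer. The $\pi^l$-torsion in de Rham cohomology has a natural symplectic form, and the conditions of Pappas--Rapoport say that $\sF^l$ is a Lagrangian for it. The module $\pi^{-1}\sF^{l-1}/\sF^{l-1}$ is then a symplectic reduction. This gives both the smoothness of $\sA_0^\spl$ and the zip. It replaces the local model diagrams and conjugate local model diagrams used in \cite{SZ}.

\emph{Smoothness.} Given a square-zero deformation of the zip, we lift $\sF^1,\dots,\sF^e$ in turn so as to match it, using Witt's theorem at each step. The last compatibility is automatic, since Frobenius kills a square-zero ideal. No universal deformation is needed.

\emph{Surjectivity.} The proof in \cite{SZ} compares, type by type, the minimal EO stratum with the minimal Ekedahl--Kottwitz--Oort--Rapoport stratum of a second integral model. It finds a point of the latter by the method of \cite{HZ}, which uses affine Deligne--Lusztig varieties and the non-emptiness of the basic locus \cite{KMS}. We use none of this. Every zip over $\ov{\F}_p$ is defined by a maximal torus and a cocharacter. We globalize the torus so that Galois acts on it through the whole Weyl group. Then any CM point for this torus has a Galois conjugate whose reduction has the given zip.

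Besides the existence of the moduli spaces, the inputs are crystalline deformation theory, the Lang--Steinberg theorem, classical facts on tori and CM abelian varieties, and the group-theoretic classification of zip orbits \cite{PWZ11}, which is already needed to index the strata.

Several ingredients are borrowed. The modules $\pi^{-1}\sF^{l-1}/\sF^{l-1}$ come from \cite{PR}, and the maps between them from \cite{RX,SZ}. Variants of our symplectic forms occur in \cite{PR,BH}. Special points with prescribed $p$-adic torus go back to Langlands--Rapoport, and were used for Newton strata by Lee \cite{Lee} and Kisin--Madapusi Pera--Shin \cite{KMS}. Lemma \ref{lem:CM} is a statement of this kind, which we prove using the generic tori of Prasad--Rapinchuk \cite{PrR}. Reading off a Dieudonn\'e module from a CM type is classical; see for instance \cite{Eke,GL}.

\medskip

Section \ref{sec:spl} describes splitting structures as chains of Lagrangians. Section \ref{sec:zips} proves Theorem \ref{thm:intro}. Section \ref{sec:example} contains the example, which is not used in the proof.

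\section{Smooth splitting models of PEL type}\label{sec:spl}

\subsection{The PEL datum and its groups}\label{ss:datum}

Fix $p>2$ and an isomorphism $\mathbb{C}\simeq\ov{\Q}_p$. Let $(B,*,V,\pair{\cdot}{\cdot},\cO_B,\Lambda,h)$ be an integral PEL datum as in \cite[2.1]{SZ}. Thus the $\Q$-group $G$ of $B$-linear similitudes of $V$ is connected, and
\[O:=\cO_B\otimes\Z_p\simeq\prod_i\mathrm{M}_{m_i}(\cO_{R_i}).\]
Here the $*$-invariants of $R_i$ form a finite extension $F_i$ of $\Q_p$, with arbitrary ramification, and $R_i$ is $F_i$, or $F_i\times F_i$, or the unramified quadratic extension of $F_i$. The $O$-lattice $\Lambda\subset V_{\Q_p}$ is self-dual (cf.\ \cite[2.1.3]{SZ}), in accordance with the prime-to-$p$ polarizations in the moduli problem.

Put $O^+=\prod_i\cO_{F_i}$ and fix $\pi\in O^+$ whose components are uniformizers. Let $F\subset\ov{\Q}_p$ be a finite Galois extension of $\Q_p$ containing all images of the $R_i$. Let $\kappa$ be its residue field and $k=\ov\kappa$. The letter $j$ always denotes a homomorphism $O^+\to\kappa$, and $\sigma j$ its composite with the $p$-th power map. If $j$ factors through $\cO_{F_i}$, we write $e=e_j$ for the ramification index of $F_i$. We number the lifts $O^+\to\cO_F$ of $j$ as $\tau=(j,l)$, $1\le l\le e$, and put $\pi_\tau=\tau(\pi)$.

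Choose a generator $\delta$ of the inverse different of $O^+$. Then $\pair{x}{y}=\mathrm{Tr}(\delta\pair{x}{y}^+)$ for a perfect alternating $O^+$-bilinear form $\pair{\cdot}{\cdot}^+$ on $\Lambda$. Its $O$-linear isometries form a reductive $O^+$-group $H$. By Morita equivalence, $(H,\Lambda)$ corresponds \'etale locally to $\Sp_{2d}$ with its standard representation, or to $\GL_d$ with the sum of the standard representation and its dual.

Let $\cG^\spl$ be the $\cO_F$-group of families $(g_\tau)_\tau$ of $O$-linear similitudes of the modules $\Lambda\otimes_{O^+,\tau}\cO_F$ with a common multiplier $c$. It is a split reductive model of $G_F$. Let $\cG$ be its special fiber. For $\tau=(j,l)$ put $\Lambda_\tau=\Lambda\otimes_{O^+,j}\kappa$ and $H_\tau=H\otimes_{O^+,j}\kappa$. Then
\[\cG^1:=\ker(c:\cG\to\Gm)=\prod_\tau H_\tau .\]

Choose a cocharacter $\mu$ of $\cG^\spl$ in the conjugacy class defined by $h$. A conjugate $\nu$ of $\mu$ has two weight spaces. We call $C(\nu)$ the one corresponding to the Hodge filtration $V^{0,-1}$, and $D(\nu)$ the other. We use this notation over any base, and a subscript $\tau$ denotes the $\tau$-component. Let $P_\tau\subset H_\tau$ be the stabilizer of $C_\tau(\mu)$, and $P\subset\cG$ that of $C(\mu)$.

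\subsection{Lagrangians}

A \emph{symplectic module} over an $\cO_F$-scheme $S$ is a vector bundle with an $O$-action and a perfect alternating form such that $\pair{bx}{y}=\pair{x}{b^*y}$ for $b\in O$. Isometries are understood to be $O$-linear. A \emph{Lagrangian} is an $O$-stable subbundle equal to its own orthogonal.

If $S$ is a $\kappa$-scheme, we say that the module has \emph{index $j$} if $O^+$ acts through $j$. Then $O$ acts through the separable $\kappa$-algebra $O\otimes_{O^+,j}\kappa$. A Lagrangian has \emph{type $\mu_\tau$} if it is locally isomorphic to $C_\tau(\mu)\otimes\cO_S$ as an $O$-module. This is only a condition on the ranks of the eigenspaces of the center of $O$.

The first part of the next lemma is a form of Witt's extension theorem.

\begin{lemma}\label{lem:witt}
Let $M,M'$ be symplectic modules of index $j$ over a $\kappa$-algebra $R$.
\begin{enumerate}
\item An $O$-linear isomorphism $\alpha:D\to D'$ between Lagrangians of $M$ and $M'$ extends to an isometry $M\to M'$. Any such extension modulo an ideal of $R$ lifts to an extension over $R$.
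\item For $\tau=(j,l)$, the scheme of Lagrangians of type $\mu_\tau$ in $M$ is smooth over $R$. Its non-empty geometric fibers are isomorphic to $H_\tau/P_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By separability, $M\to M/D$ has an $O$-linear section $s$. Define the $O$-linear map $t:M/D\to D$ by $\pair{tx}{y}=\pair{sx}{sy}$. The image of $s-\frac12t$ is a Lagrangian complement of $D$. All such complements form a torsor under the module of $O$-linear maps $u:M/D\to D$ for which $\pair{ux}{y}$ is symmetric. By separability, and since $p\neq2$, this module is a direct summand of $\Hom_R(M/D,D)$, compatibly with base change. Hence Lagrangian complements lift from any quotient of $R$.

A Lagrangian complement of $D$ is dual to $D$. So, once one is fixed, extending $\alpha$ is the same as choosing a Lagrangian complement of $D'$. Both assertions follow.

(2) By Morita equivalence this scheme is the Lagrangian Grassmannian of a symplectic vector bundle, or a Grassmannian of a vector bundle. The description of the fibers follows from (1).
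\end{proof}

\subsection{Splitting structures as chains of Lagrangians}

Fix a sufficiently small level $K^p$. Let $\sA^\naive$ be the moduli scheme of \cite[Chapter 6]{RZ}, base changed to $\cO_F$. Its $S$-points are abelian schemes $A/S$ up to prime-to-$p$ isogeny, with a prime-to-$p$ polarization $\lambda$, a compatible $\cO_B$-action satisfying the determinant condition, and a $K^p$-level structure.

We use $\lambda$ to identify $\cH=H^1_{\mathrm{dR}}(A/S)$ with de Rham homology. It is a symplectic module, and $\omega=\omega_{A/S}$ is a Lagrangian. The determinant condition says that $O$ has the same determinant polynomial on $\omega$ as on $C(\mu)$. The maximal unramified subring of $O^+$ gives orthogonal decompositions $\cH=\bigoplus_j\cH_j$ and $\omega=\bigoplus_j\omega_j$.

\begin{definition}[\cite{PR}; {\cite[Definition 2.1]{SZ}}]\label{def:spl}
The splitting model $\sA^\spl$ classifies points of $\sA^\naive$ together with chains of $O$-stable subbundles $0=\sF_j^0\subset\dots\subset\sF_j^e=\omega_j$ such that, for all $\tau=(j,l)$:
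\begin{enumerate}
\item[(i)] $\sF_j^l/\sF_j^{l-1}$ is locally isomorphic to $C_\tau(\mu)\otimes\cO_S$ as an $O$-module; that is, $O^+$ acts on it through $\tau$, and its ranks are those prescribed by $\mu$;
\item[(ii)] $(\sF_j^l)^\perp$ is the inverse image of $\sF^l_j$ under $\prod_{l'>l}(\pi-\pi_{j,l'}):\cH_j\to\cH_j$.
\end{enumerate}
We put $\sA_0^\spl=\sA^\spl\otimes\kappa$.
\end{definition}

The map $\sA^\spl\to\sA^\naive$ is projective. It is an isomorphism over $F$, where $\sF^l_j$ must be the sum of the eigenspaces of $\omega$ for $(j,1),\dots,(j,l)$. See \cite[Proposition 2.3.7 and Lemma 2.3.9]{Lan}.

Now let $S$ be a $\kappa$-scheme, and fix $j$. Then $\cH_j$ is locally free over $\cO_S[\pi]/(\pi^e)$. Indeed, this can be checked on geometric fibers, where it holds because Dieudonn\'e modules are torsion free. Put
\[\cH_j[l]=\ker\pi^l=\pi^{e-l}\cH_j,\qquad \pair{\pi^{e-l}x}{y}_l=\pair{x}{y}\quad(x\in\cH_j,\ y\in\cH_j[l]).\]
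The orthogonal of $\cH_j[l]$ in $\cH_j$ is $\ker\pi^{e-l}$. So $\pair{\cdot}{\cdot}_l$ is well defined and makes $\cH_j[l]$ a symplectic module. We write $\perp_l$ for orthogonals in it, and $\pi^{-1}$ for inverse images under $\pi$.

\begin{lemma}\label{lem:reduction}
Let $1\le l\le e$.
\begin{enumerate}
\item An $O$-stable subbundle $\sF^l\subset\cH_j[l]$ satisfies condition \textup{(ii)} if and only if it is a Lagrangian of $\cH_j[l]$.
\item Let $\sF^{l-1}$ be a Lagrangian of $\cH_j[l-1]$. Then $\pair{\cdot}{\cdot}_l$ makes
\[M_{j,l}:=\pi^{-1}\sF^{l-1}/\sF^{l-1}\]
a symplectic module of index $j$, whose formation commutes with base change. Its Lagrangians correspond to the Lagrangians $\sF^l$ of $\cH_j[l]$ containing $\sF^{l-1}$.
\item For such an $\sF^l$ and $l<e$, the module $\pi^{-1}\sF^{l-1}/\sF^l$ is a Lagrangian of $M_{j,l+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sF\subset\cH_j[l]$. By definition $\sF^\perp$ is the inverse image of $\sF^{\perp_l}$ under the surjection $\pi^{e-l}:\cH_j\to\cH_j[l]$. This gives (1).

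For $0\le l<e$, $x\in\cH_j[l]$ and $y\in\cH_j[l+1]$, we have $\pair{x}{y}_{l+1}=\pair{x}{\pi y}_l$. Hence
\begin{equation}\label{eq:perp}
\sF^{\perp_{l+1}}=\pi^{-1}(\sF^{\perp_l})\qquad\text{for }\sF\subset\cH_j[l].
\end{equation}
In (2) it follows that $\pi^{-1}\sF^{l-1}=(\sF^{l-1})^{\perp_l}$. So $M_{j,l}$ is the symplectic reduction of $\cH_j[l]$ along the isotropic subbundle $\sF^{l-1}$, which proves (2). Finally, \eqref{eq:perp} for $\sF=\pi^{-1}\sF^{l-1}$ shows that this subbundle is a Lagrangian of $\cH_j[l+1]$. This proves (3).
\end{proof}

Thus a splitting structure in characteristic $p$ is built by choosing, for $l=1,\dots,e$ in turn, a Lagrangian of type $\mu_{j,l}$ in $M_{j,l}$.

Let $R'\to R$ be a surjection of $\kappa$-algebras with square-zero kernel, and let $x\in\sA_0^\spl(R)$. Let $\wt\cH$ be the value on $R'$ of the Dieudonn\'e crystal of $x$, for the trivial divided powers. It is a symplectic module with a Frobenius $\Fr:\wt\cH^{(p)}\to\wt\cH$. With these structures it is the de Rham cohomology of every lift of $x$. Lemma \ref{lem:reduction} applies to $\wt\cH_j$ as well.

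\begin{proposition}[cf.\ {\cite[Theorem 2.30]{BH}}]\label{prop:lifts}
The lifts of $x$ to $R'$ correspond to the lifts of the chains $\sF_j^\bullet$ to chains of Lagrangians $\wt\sF^l_j\subset\wt\cH_j[l]$. The scheme $\sA_0^\spl$ is smooth of pure dimension $\dim\cG/P$.
\end{proposition}

\begin{proof}
By the theorems of Serre--Tate and Grothendieck--Messing \cite{Mes}, lifting $A$ with its polarization and $\cO_B$-action amounts to lifting $\omega$ to a Lagrangian of $\wt\cH$. The level structure lifts uniquely. The rank conditions persist under lifting, and (i) implies the determinant condition. With Lemma \ref{lem:reduction}, this gives the first assertion.

By Lemmas \ref{lem:reduction}(2) and \ref{lem:witt}(2), the scheme of such chains is a tower of smooth morphisms with fibers $H_\tau/P_\tau$. So lifts always exist, and the tangent spaces have dimension $\sum_\tau\dim H_\tau/P_\tau=\dim\cG/P$.
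\end{proof}

\section{Zips with additional structure and the Ekedahl--Oort strata}\label{sec:zips}

\subsection{Zips for the partial Frobenius}\label{ss:zips}

For $\tau=(j,l)$ define
\[(\tau^+,q_\tau)=\begin{cases}((j,l+1),\,1)&\text{if }l<e,\\ ((\sigma j,1),\,p)&\text{if }l=e.\end{cases}\]
We write $M^{(p)}$ for the Frobenius pullback of $M$, and $M^{(1)}=M$. Then $\Lambda_\tau^{(q_\tau)}=\Lambda_{\tau^+}$. The partial Frobenius is the isogeny
\[\phi:\cG^1\to\cG^1,\qquad\phi(g)_{\tau^+}=g_\tau^{(q_\tau)}.\]
Its fixed points form the finite group $H(O^+/\pi)$. By the Lang--Steinberg theorem \cite[Theorem 10.1]{St}, the map $y\mapsto y^{-1}\phi(y)$ is therefore surjective on every closed connected $\phi$-stable subgroup of $\cG^1_k$.

\begin{definition}\label{def:zip}
A \emph{$\cG$-zip of type $\mu$ with respect to $\phi$}, or simply a \emph{zip}, over a $\kappa$-scheme $S$ consists of:
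\begin{itemize}
\item a line bundle $N$ with an isomorphism $N^{(p)}\simeq N$;
\item for each $\tau=(j,l)$, a symplectic module $M_\tau$ of index $j$ whose form takes values in $N$, and a Lagrangian $C_\tau\subset M_\tau$ of type $\mu_\tau$;
\item for each $\tau$, an $O$-linear isomorphism $a_\tau$ from $(M_\tau/C_\tau)^{(q_\tau)}$ onto a Lagrangian of $M_{\tau^+}$.
\end{itemize}
We denote the stack of zips by $\Zip$.
\end{definition}

Let us translate this into torsors. Let $Q\subset\cG$ be the stabilizer of the Lagrangians $D_\tau(\mu)^{(q_\tau)}\subset\Lambda_{\tau^+}$. Let $L\subset P$ and $L'\subset Q$ be the Levi subgroups which also stabilize the $D_\tau(\mu)$ and the $C_\tau(\mu)^{(q_\tau)}$ respectively. We have an isogeny
\[\varphi:\ L=\Gm\times\prod_\tau\GL_O\bigl(D_\tau(\mu)\bigr)\longrightarrow L'=\Gm\times\prod_\tau\GL_O\bigl(D_\tau(\mu)^{(q_\tau)}\bigr),\]
given by $(c,(g_\tau))\mapsto(c^p,(g_\tau^{(q_\tau)}))$. It agrees with $\phi$ on $L\cap\cG^1$. Thus $(\cG,P,Q,\varphi)$ is an algebraic zip datum in the sense of \cite{PWZ11}. Its zip group $E$ consists of the pairs $(x,y)\in P\times Q$ whose Levi components are related by $\varphi$. It acts on $\cG$ by $g\mapsto xgy^{-1}$.

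Given a zip, let $I$ be the sheaf of trivializations of $N$ together with isometries $\Lambda_\tau\otimes\cO_S\simeq M_\tau$. Let $I_+\subset I$ consist of those carrying each $C_\tau(\mu)$ to $C_\tau$. Let $I_-\subset I$ consist of those carrying each $D_\tau(\mu)^{(q_\tau)}$ to the image of $a_\tau$. By Lemma \ref{lem:witt}(1), these are torsors under $\cG$, $P$ and $Q$. The $a_\tau$ and the isomorphism $N^{(p)}\simeq N$ amount to a $\varphi$-equivariant map $I_+/R_uP\to I_-/R_uQ$.

The pairs $(i_+,i_-)$ matched by this map form an $E$-torsor, with an equivariant map $i_+^{-1}i_-$ to $\cG$. Conversely, such a torsor and map recover $I_\pm$ and $I$ by extension of structure group. Hence, as in \cite{PWZ15},
\begin{equation}\label{eq:quotient}
\Zip\simeq[E\backslash\cG].
\end{equation}
If all $e_j=1$, this is the usual stack of $\cG$-zips of type $\mu$.

For $g\in\cG^1(k)$ and a conjugate $\nu$ of $\mu$ over $k$, let $z(\nu,g)$ be the zip over $k$ given by
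\[N=k,\qquad M_\tau=\Lambda_{\tau,k},\qquad C_\tau=C_\tau(\nu),\qquad a_\tau=g_{\tau^+}\circ\pr_\nu^{(q_\tau)}.\]
Here $\pr_\nu:\Lambda_{\tau,k}/C_\tau(\nu)\to D_\tau(\nu)$ is the projection. Under \eqref{eq:quotient}, the point $g$ corresponds to $z(\mu,g)$. Every $y\in\cG^1(k)$ defines an isomorphism
\begin{equation}\label{eq:transport}
z(\nu,g)\simeq z\bigl(y\nu y^{-1},\,yg\phi(y)^{-1}\bigr).
\end{equation}

Let $W$ be the Weyl group of $\cG$ and $J$ the type of $P$. Let ${}^JW$ be the set of minimal length representatives of $W_J\backslash W$, with the order $\preceq$ attached to our zip datum in \cite[Theorem 1.4]{PWZ11}.

\begin{theorem}[{\cite[Theorems 1.3--1.5 and Proposition 7.1]{PWZ11}}]\label{thm:PWZ}
Assume that for each $n\in\cG(k)$, only finitely many $x\in L(k)$ satisfy $x=n\varphi(x)n^{-1}$.
\begin{enumerate}
\item The $E$-orbits $\cG^w$ in $\cG_k$ are indexed by $w\in{}^JW$. One has $\dim\cG^w=\dim P+\ell(w)$ and $\ov{\cG^w}=\coprod_{w'\preceq w}\cG^{w'}$.
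\item Let $T_0\subset L_k$ be a maximal torus. Every orbit contains a coset $n\varphi(T_0)$ such that $n\varphi(T_0)n^{-1}=T_0$.
\end{enumerate}
\end{theorem}

In the notation of \cite{PWZ11}, the coset in (2) is $g\dot wT$, for a frame $(B,T,g)$ with $T=\varphi(T_0)$ and $gTg^{-1}=T_0$.

\begin{lemma}\label{lem:toral}
The assumption of Theorem \ref{thm:PWZ} holds. Every zip over $k$ is isomorphic to some $z(\nu,1)$, where $\nu$ centralizes a $\phi$-stable maximal torus $\ov T$ of $\cG^1_k$.
\end{lemma}

\begin{proof}
Multiplying $n\in\cG(k)$ by a scalar, we may assume that $n\in\cG^1(k)$. Write $n=y^{-1}\phi(y)$. The solutions of $x=n\varphi(x)n^{-1}$ form a group, on which $c$ takes values in $\F_p^\times$. If $c(x)=1$, then $yxy^{-1}$ is fixed by $\phi$. So this group is finite.

Now take $n$ as in Theorem \ref{thm:PWZ}(2). The same normalization is allowed, because $\varphi(T_0)$ contains the scalars. By \eqref{eq:transport} we have $z(\mu,n)\simeq z(y\mu y^{-1},1)$. The torus $\ov T=y(T_0\cap\cG^1_k)y^{-1}$ is centralized by $y\mu y^{-1}$, and it is $\phi$-stable because $\phi(y)=yn$.
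\end{proof}

\subsection{Construction of the universal zip}

Let $S=\sA_0^\spl$. For $\tau=(j,l)$ put
\[N=\cO_S,\qquad M_\tau=\pi^{-1}\sF_j^{l-1}/\sF_j^{l-1},\qquad C_\tau=\sF^l_j/\sF_j^{l-1},\]
with the forms of Lemma \ref{lem:reduction}. For $l<e$, let $a_\tau$ be the inclusion
\[M_\tau/C_\tau=\pi^{-1}\sF_j^{l-1}/\sF_j^l\ \subset\ \pi^{-1}\sF_j^l/\sF_j^l=M_{\tau^+}.\]
For $l=e$, recall that $\Fr$ embeds $(\cH_j/\omega_j)^{(p)}$ as a subbundle of $\cH_{\sigma j}$. The subbundle $M_\tau/C_\tau$ of $\cH_j/\omega_j$ is killed by $\pi$. So $\Fr$ restricts to an embedding as a subbundle
\[a_\tau:(M_\tau/C_\tau)^{(p)}\longrightarrow\cH_{\sigma j}[1]=M_{\tau^+}.\]

\begin{proposition}\label{prop:zip}
These data form a zip. They therefore define a morphism $\zeta:\sA_0^\spl\to\Zip$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduction}, it only remains to show that the image of $a_\tau$ is a Lagrangian when $l=e$. Its rank is $\frac12\dim\Lambda_\tau=\frac12\dim\Lambda_{\tau^+}$, which is half the rank of $M_{\tau^+}$. So it suffices to prove that it is isotropic. As $S$ is reduced by Proposition \ref{prop:lifts}, we may check this at a $k$-point.

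Let $\mathbb{D}=\bigoplus_j\mathbb{D}_j$ be the crystalline cohomology at this point. Let $x,y\in\mathbb{D}_j$ reduce modulo $p$ to elements of $\pi^{-1}\sF_j^{e-1}$. Then $\Fr x\in\pi^{e-1}\mathbb{D}_{\sigma j}$. The value of $\pair{\cdot}{\cdot}_1$ on the reductions of $\Fr x$ and $\Fr y$ is the reduction of
\[\pair{\pi^{1-e}\Fr x}{\Fr y}=\pair{p\pi^{1-e}x}{y}^\sigma,\]
where $\sigma$ is the Frobenius of the Witt vectors. Now $p\pi^{1-e}$ is $\pi$ times a unit of $\cO_{F_i}$. So $p\pi^{1-e}x$ reduces to an element of $\sF_j^{e-1}=(\pi^{-1}\sF_j^{e-1})^\perp$, and the value is zero.
\end{proof}

The zip does not involve the level structure. It is functorial for prime-to-$p$ isogenies respecting $\lambda$ up to $\Z_{(p)}^\times$, the factor acting on $N$ through $\F_p^\times$. In particular $\zeta$ is compatible with the prime-to-$p$ Hecke action.

\begin{remark}\label{rem:compare}
The $M_\tau$ and $a_\tau$ are the modules $\mathcal{M}^l_{i,j}$ and the maps induced by the $F^l_{i,j}$ of \cite[3.2]{SZ}. Hence $(I,I_+,I_-)$ are the torsors of \cite[Proposition 3.8]{SZ}. (There the images of the $a_\tau$ are described through kernels of Verschiebung maps, and the shift in $\phi$ is written in the opposite direction.) To pass to the usual Frobenius, \cite{SZ} then pushes $I_-$ forward along an isogeny $\phi'$ such that $\phi'\phi$ is Frobenius. But the result is a reduction of $\phi'_*I$, whereas a zip requires a reduction of $I$. Section \ref{sec:example} shows that this cannot be repaired.
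\end{remark}

\subsection{Smoothness of $\zeta$}

\begin{proposition}\label{prop:smooth}
The map $\zeta$ is smooth.
\end{proposition}

\begin{proof}
Source and target are of finite type over $\kappa$, so we check the infinitesimal lifting criterion. Let $R'\to R$, $x$ and $\wt\cH$ be as in Proposition \ref{prop:lifts}. Let $z'=(N',M'_\tau,C'_\tau,a'_\tau)$ be a zip over $R'$ lifting $\zeta(x)$. The generators of $N'$ fixed by $N'^{(p)}\simeq N'$ form an \'etale $\F_p^\times$-torsor, so we may take $N'=R'$.

We must find lifts $\wt\sF^l_j$ of the $\sF_j^l$, with associated zip $(\wt M_\tau,\wt C_\tau,\wt a_\tau)$, and isometries $u_\tau:\wt M_\tau\to M'_\tau$ lifting the identity, such that
\begin{equation}\label{eq:match}
u_\tau(\wt C_\tau)=C'_\tau,\qquad u_{\tau^+}\circ\wt a_\tau=a'_\tau\circ u_\tau^{(q_\tau)}.
\end{equation}

First let $\tau=(j,e)$. The Frobenius of $R'$ factors through $R$. So the Frobenius pullback of a module, subbundle or map over $R'$ depends only on its reduction to $R$. This has two consequences.
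\begin{itemize}
\item The maps $\wt a_\tau$ and $a'_\tau$ have canonically the same source. The map $u_\tau^{(p)}$ is the identity of this source, whichever $u_\tau$ we choose later.
\item The map $\wt a_\tau$, with target $\wt M_{\tau^+}=\wt\cH_{\sigma j}[1]$, is the same for all lifts of $x$. Since lifts exist, its image is a Lagrangian.
\end{itemize}
By Lemma \ref{lem:witt}(1) there is an isometry $u_{\tau^+}$ lifting the identity with $u_{\tau^+}\circ\wt a_\tau=a'_\tau$. We have now chosen all the $u_{j,1}$, and secured the second equation of \eqref{eq:match} for $l=e$.

We continue by induction on $l$. Let $\tau=(j,l)$, and suppose that $\wt\sF_j^{l-1}$ and $u_\tau$ have been chosen. Define $\wt\sF^l_j$ by
\[\wt\sF_j^l/\wt\sF_j^{l-1}=u_\tau^{-1}(C'_\tau).\]
If $l<e$, this determines $\wt M_{\tau^+}$ and $\wt a_\tau$, and the image of $\wt a_\tau$ is a Lagrangian by Lemma \ref{lem:reduction}(3). So Lemma \ref{lem:witt}(1) gives an isometry $u_{\tau^+}$ which lifts the identity and satisfies \eqref{eq:match}.

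By Proposition \ref{prop:lifts}, the resulting chains define a lift $x'$ of $x$. The $u_\tau$ form the required isomorphism $\zeta(x')\simeq z'$.
\end{proof}

\subsection{Non-emptiness of the strata}

We first construct CM points with prescribed behavior at $p$.

\begin{lemma}\label{lem:CM}
Let $T_p\subset G_{\Q_p}$ be a maximal torus, and let $\nu\in X_*(T_p)$ be conjugate to $\mu$. Let $\cE$ be the commutant of $T_p$ in $\End_O(\Lambda)$. Then there are a finite extension $F'/F$, a point $A\in\sA^\naive(\cO_{F'})$, and a homomorphism $\cE\to\End_{\cO_B}(A)\otimes\Z_p$ of algebras with involution over the center of $O$, such that
\[\omega_A\otimes\ov{\Q}_p\simeq C(\nu)\qquad\text{as $O\otimes\cE$-modules.}\]
\end{lemma}

\begin{proof}
Let $K_0\subset\ov\Q\subset\mathbb{C}$ be a number field splitting $G$. For every maximal torus $T$ of $G$, the group $\Gal(\ov\Q/K_0)$ acts on $X_*(T)$ through a homomorphism $\rho_T$ to the Weyl group $W$, well defined up to conjugacy.

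Choose distinct primes $v_w\ne p$, for $w\in W$, which split completely in $K_0$. The group $G$ is split over $\Q_{v_w}$. By Lang's theorem and Hensel's lemma, it has an unramified maximal torus $T_{v_w}$ on whose cocharacters Frobenius acts by $w$. Let $T_\infty\subset G_{\mathbb{R}}$ be a maximal torus through which $h$ factors.

There is a maximal torus $T\subset G$ over $\Q$ such that
\[T_{\Q_v}=g_vT_vg_v^{-1}\qquad\text{for } v=p,\ \infty,\ v_w\ (w\in W),\]
with $g_v\in G(\Q_v)$ as close to $1$ as we wish. Indeed, choose regular elements $X_v\in\Lie T_v$. The map $(g,X)\mapsto gXg^{-1}$ from $G(\Q_v)\times\Lie T_v$ to $\Lie G_{\Q_v}$ is a submersion at $(1,X_v)$. So we can take for $T$ the centralizer of an element of the $\Q$-vector space $\Lie G$ which is close to all the $X_v$.

The image of $\rho_T$ meets every conjugacy class of $W$. A finite group is not the union of the conjugates of a proper subgroup, so $\rho_T$ is surjective.

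We may assume that $g_p$ stabilizes $\Lambda$. Transporting $(T_p,\nu,\cE)$ by $g_p$, we reduce to the case $T_{\Q_p}=T_p$. Then $\cE=\cE_0\otimes\Z_p$, where $\cE_0$ is the commutant of $T$ in $\End_{\cO_B}(V\cap\Lambda)$.

The polarized Hodge structure $h'=g_\infty hg_\infty^{-1}$ on the self-dual $\Z_{(p)}$-lattice $V\cap\Lambda$ defines a point $A_0\in\sA^\naive(\mathbb{C})$. Since $h'$ factors through $T$, the ring $\cE_0$ acts on $A_0$, compatibly with the involutions, and $A_0$ is of CM type. So $A_0$ is defined over $\ov\Q$ with all its structure. We have $\omega_{A_0}\simeq C(\mu')$, where $\mu'\in X_*(T)$ is the Hodge cocharacter of $h'$.

The cocharacters $\nu$ and $\mu'$ of $T$ are conjugate under $G$, hence under $W$. As $\rho_T$ is surjective, $\nu=\gamma\mu'$ for some $\gamma\in\Gal(\ov\Q/K_0)$. The conjugate $A=\gamma A_0$ has $\omega_A\simeq C(\nu)$ as an $\cO_B\otimes\cE_0$-module, and in particular it is again a point of $\sA^\naive$. Being of CM type, it has potentially good reduction \cite[Theorem 6]{ST}. Its polarization, endomorphisms and level structure extend to the resulting abelian scheme.
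\end{proof}

\begin{proposition}\label{prop:surj}
Every zip over $k$ is isomorphic to $\zeta(x)$, where $x\in\sA^\spl(k)$ is the reduction of a CM point.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:toral}, the zip is $z(\nu,1)$, where $\nu$ centralizes a $\phi$-stable maximal torus $\ov T=\prod_\tau\ov T_\tau$ of $\cG^1_k$.

\emph{Step 1: lifting the torus.} Stability under $\phi$ means that $\ov T_{j,l}$ is independent of $l$ and that $\ov T_{\sigma j,1}=\ov T_{j,1}^{(p)}$. So $\ov T$ comes from a maximal torus of $H$ over $O^+/\pi$. This lifts to a maximal torus $\cT$ of $H$, because the scheme of maximal tori is smooth \cite[Theorem 3.2.6]{Con}.

The Weil restriction of the generic fiber of $\cT$ generates, with the scalars, a maximal torus $T_p$ of $G_{\Q_p}$. Over $\ov\Z_p$, this extends to the maximal torus $\Gm\cdot\prod_\tau(\cT\otimes_{O^+,\tau}\ov\Z_p)$ of $\cG^\spl$. Hence $\nu$ lifts to a cocharacter of $T_p$ conjugate to $\mu$, which we also call $\nu$.

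Let $\cE$ be the commutant of $\cT$ in $\End_O(\Lambda)$, and let $O'$ be the tensor product of $O$ and $\cE$ over the center of $O$. The description of $(H,\Lambda)$ in subsection \ref{ss:datum} shows the following.
\begin{enumerate}
\item[(a)] The weight spaces of $\ov T_\tau$ in $\Lambda_{\tau,k}$ are simple $O\otimes k$-modules. The weights come in pairs $\pm\chi$ with dual weight spaces, and any choice of one weight from each pair is a basis of $X^*(\ov T_\tau)$.
\item[(b)] \'Etale locally on $O^+$, the ring $\cE$ consists of the operators which are scalar on each weight space of $\cT$. So $O'\otimes_{O^+,\tau}\ov\Z_p$ is a product of matrix algebras over $\ov\Z_p$, one for each weight.
\end{enumerate}

\emph{Step 2: the point.} Take $A$ as in Lemma \ref{lem:CM}. By properness, the splitting structure on its generic fiber extends over $\cO_{F'}$. Let $x\in\sA^\spl(k)$ be the reduction. Over $\cO_{F'}$, each $\sF_j^l$ is the intersection of $\omega_A$ with a sum of $O^+$-eigenspaces of $\omega_A[1/p]$, so it is stable under $\cE$. Hence $O'$ acts on the modules $M_\tau$ of $\zeta(x)$. The action is compatible with the forms, preserves the $C_\tau$ and commutes with the $a_\tau$.

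\emph{Step 3: its zip.} Over $\ov\Z_p$, the $O'$-lattices $\sF^l_j/\sF_j^{l-1}$ and $C_\tau(\nu)$ have isomorphic generic fibers. By (b) they are isomorphic. So $C_\tau\simeq C_\tau(\nu)$ as $O'\otimes k$-modules. The proof of Lemma \ref{lem:witt}(1) used only separability, so by (b) it applies to $O'$. We obtain $O'$-linear isometries
\[(M_\tau,C_\tau)\simeq(\Lambda_{\tau,k},C_\tau(\nu)).\]

Now $a_\tau$ and $\pr_\nu^{(q_\tau)}$ are two $O'$-linear embeddings of the same module into $\Lambda_{\tau^+,k}$. The weight spaces of $\Lambda_{\tau^+,k}$ are pairwise non-isomorphic simple $O'\otimes k$-modules. By Schur's lemma, the two embeddings have the same image, and they differ by a non-zero scalar on each weight space in it. This image is a Lagrangian, so it contains one weight from each pair. By (a), the scalars come from an element $t_{\tau^+}\in\ov T_{\tau^+}(k)$.

Thus $\zeta(x)\simeq z(\nu,t)$ with $t\in\ov T(k)$. Write $t=y^{-1}\phi(y)$ with $y\in\ov T(k)$. Since $y$ commutes with $\nu$, \eqref{eq:transport} gives $z(\nu,t)\simeq z(\nu,1)$.
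\end{proof}

We can now collect the results of this section.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item The zip of Proposition \ref{prop:zip} defines a smooth and surjective morphism $\zeta:\sA^\spl_0\to\Zip$ over $\kappa$.
\item For $w\in{}^JW$, let $\sA_k^{\spl,w}\subset\sA_k^\spl$ be the inverse image of $[E\backslash\cG^w]$. It is a smooth locally closed subscheme of pure dimension $\ell(w)$, it contains the reduction of a CM point, and
\[\ov{\sA_k^{\spl,w}}=\coprod_{w'\preceq w}\sA_k^{\spl,w'}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:PWZ} and Lemma \ref{lem:toral}, every point of $\Zip$ is represented by a zip over $k$. So (1) follows from Propositions \ref{prop:smooth} and \ref{prop:surj}.

The orbit $\cG^w$ is smooth and locally closed, of codimension $\dim\cG/P-\ell(w)$. Inverse image under a smooth morphism preserves these properties and commutes with closure. Since $\sA_0^\spl$ has pure dimension $\dim\cG/P$, part (2) follows from Theorem \ref{thm:PWZ}(1) and Proposition \ref{prop:surj}.
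\end{proof}

\section{Example: ramified Hilbert modular surfaces}\label{sec:example}

Let $B$ be a real quadratic field in which $p$ ramifies, and let $V=B^2$. There is a single $j$, which we omit, and $e=2$. The scheme $S=\sA_k^\spl$ is a smooth surface. The group $\cG_0^\spl$ of \cite{SZ} is the split $\F_p$-group of pairs in $\GL_2\times\GL_2$ with equal determinants. The maps
\[M_1/C_1\to M_2/C_2,\qquad(M_2/C_2)^{(p)}\to M_1/C_1\]
induced by $a_1$ and $a_2$ cut out the partial Hasse divisors of \cite{RX}. These divisors are smooth, since $\zeta$ is smooth. The first is the locus where $\omega=\cH[1]$.

\begin{proposition}\label{prop:example}
\leavevmode
\begin{enumerate}
\item The bundle $M=M_1\oplus M_2$ on $S$ has no $F$-zip structure with Hodge filtration $C=C_1\oplus C_2$. So the torsors $I\supset I_+$ are not part of any $\cG_0^\spl$-zip for the usual Frobenius.
\item No smooth morphism from $S$ to the usual stack of $\cG_0^\spl$-zips of type $\mu$ induces the same stratification as $\zeta$.
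\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:surj} there is a $k$-point at which $a_1$ has image $C_2$, that is, at which $\omega=\cH[1]$. Keep its abelian variety fixed. Every line $\sF^1$ in the plane $\cH[1]$ is a splitting structure, so we get a curve $Y\simeq\mathbb{P}^1$ in $S$. On $Y$ we have
\[C_1\simeq\cO(-1),\qquad M_1/C_1=C_2\simeq\cO(1),\qquad M_2/C_2\simeq C_2^\vee\simeq\cO(-1).\]

(1) An $F$-zip structure would embed $(M/C)^{(p)}|_Y\simeq\cO(p)\oplus\cO(-p)$ into $M|_Y$. But $M|_Y$ is an extension of line bundles of degree at most $1$, so $\Hom(\cO(p),M|_Y)=0$.

(2) The curve $Y$ is a connected component of the first partial Hasse divisor. So it misses the open stratum of $\zeta$, and its normal bundle is $(M_1/C_1)^\vee\otimes(M_2/C_2)\simeq\cO(-2)$.

A smooth morphism to the usual stack gives two $F$-zips of rank $2$, with Hodge lines $\mathcal{L}_1,\mathcal{L}_2$ and a common determinant $N$ satisfying $N^p\simeq N$. The complement of its open stratum is $Z_1\cup Z_2$, where $Z_i$ is the smooth divisor on which $\mathcal{L}_i$ equals the conjugate line $(N\otimes\mathcal{L}_i^{-1})^p$. We have $\cO(Z_i)\simeq\mathcal{L}_i^{p-1}$, and $\mathcal{L}_i^{p+1}\simeq N^p$ on $Z_i$. So the normal bundle of $Z_i$ is torsion. Hence $Y$ is contained in neither $Z_i$, and it meets the open stratum.
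\end{proof}

\end{document}
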